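# Exact real-time relaxation of phonons in the Lieb-Liniger gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical refermionization predicts the phonon populations of the low-energy Lieb-Liniger gas at infinite time. It requires a Gaussian initial state and assumes relaxation to a generalized Gibbs ensemble. Within the same low-energy theory, we solve the full time evolution. For Gaussian and non-Gaussian initial states, on a ring of any size, each population at each time is a single integral of one initial correlation function. For smooth Gaussian spectra we derive the stationary prediction without assuming an ensemble, and we find the law of approach: $t^{-2}$ with an explicit amplitude, or faster than any power on a thermal background. Relaxation reduces the distance to thermal equilibrium by a factor of at least six, which is optimal. The stationary prediction fails for a Gaussian state with one strongly amplified mode, and we correct it. We also obtain in closed form the decay products of a sound wave on a thermal background.

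---

*Introduction.* Experiments on one-dimensional Bose gases drive phonons out of equilibrium by changing the interaction strength or the trap [1–3]. Luttinger liquid theory [4] conserves the population of every mode, but the Lieb-Liniger model [5] does not. Its stable quasiparticles are Bethe fermions, and a phonon is a superposition of particle-hole pairs with slightly different energies.

Bouchoule, Dubail, Dubois and Gangardt [6] computed the end point of this dephasing for Gaussian phononic states, by assuming that the gas relaxes to a Gaussian ensemble of Bethe fermions. Sotiriadis [7] had obtained such an ensemble in chiral quantum hydrodynamics for sufficiently clustering states, with an upper bound on the corrections (see also Ref. [8]). The time dependence of the populations has been studied with self-consistent kinetic equations, which predict thermalization with a $t^{-2/3}$ tail [9,10]. Free-fermion methods have given the evolution of the *mean* density after a pulse [11–13]. To our knowledge, no exact solution for the populations has been given.

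In this Letter we give that solution. It extends the main result of Ref. [6] to all times, to finite systems and to non-Gaussian states.

*Sketch of the main result.* Consider the right-moving phonons $A_k$, with $k=2\pi n/L>0$, on a ring of length $L$, and set $\hbar=1$. The chiral field and its gradient are

$$
\varphi(x)=-i\sum_{k>0}\frac{e^{ikx}A_k-e^{-ikx}A_k^\dagger}{\sqrt n},\qquad u=\partial_x\varphi=\frac{2\pi J_{\rm R}}{v\sqrt K}.
\tag{1}
$$

Here $J_{\rm R}$ is the chiral current, $v$ the sound velocity and $K$ the Luttinger parameter. We describe the populations by the spectrum $\epsilon_k(t)=k\langle A_k^\dagger A_k\rangle_t$.

The initial state enters only through the function

$$
\Lambda(x,s)=\int_0^L\frac{dy}{L}\,\Big\langle :e^{\,i[\varphi(y+x+s)-\varphi(y+x)-\varphi(y+s)+\varphi(y)]}:\Big\rangle_0 ,
\tag{2}
$$

where the colons denote normal ordering. Let $\ell(x)=(L/\pi)\sin(\pi x/L)$, and let $m^*$ be the effective mass of the Bethe fermions. Our main result is

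$$
\boxed{\;\epsilon_k(t)=\int_{-L/2}^{L/2}\frac{dx}{2\pi}\,e^{ikx}\,\Phi\Big(x,\frac{kt}{m^*}\Big),\qquad
\Phi(x,s)=\Big[\frac1{\ell(x)^2}-\frac1{\ell(s)^2}\Big]\big[1-\Lambda(x,s)\big].\;}
\tag{3}
$$

The state need not be Gaussian, translation invariant or clustering, and it may be entangled with the left movers. We only assume that all moments of its energy are finite, so that $\Lambda$ is smooth.

Below we derive Eq. (3), together with a representation of all higher phonon correlators. We then extract the relaxation laws and treat two states with a single excited mode.

*Bethe fermions and phonons.* Let $c_p$ annihilate a Bethe fermion with momentum $p\in(2\pi/L)(\mathbb Z+\frac12)$, measured from the right Fermi point. We work at fixed fermion number and take two inputs from Ref. [6]. At low energy, for any repulsion strength,

$$
A_k=\frac1{\sqrt n}\sum_p c_p^\dagger c_{p+k},\qquad
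H=\sum_p\Big(vp+\frac{p^2}{2m^*}\Big):c_p^\dagger c_p: .
\tag{4}
$$

This is the nonlinear Luttinger liquid [14,15]. In terms of phonons, the curvature term is the resonant cubic vertex $\int dx:u^3:/(12\pi m^*)$.

All our results are exact consequences of Eq. (4), and we do not bound the corrections to that equation. Power counting gives its range of validity. If $\bar k$ is the typical excitation momentum, and $k^*$ the scale at which cubic terms in the spectrum compete with $p^2/2m^*$ [15,16], one needs $\bar k\ll k^*$ and $t\ll m^*k^*/\bar k^3$. This window is much longer than the dephasing time $m^*/\bar k^2$.

With $c(x)=L^{-1/2}\sum_pe^{ipx}c_p$, the standard bosonization identity [4] reads

$$
c^\dagger(x+\tfrac s2)\,c(x-\tfrac s2)=\frac{i\,V_s(x)}{2\pi\ell(s)},\qquad
V_s(x)=\;:e^{-i[\varphi(x+s/2)-\varphi(x-s/2)]}: .
\tag{5}
$$

We also use the spatially averaged correlator

$$
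C_t(x)=\int_0^L\frac{dy}{L}\langle:u(y+x)u(y):\rangle_t=\frac{4\pi}{L}\sum_{k>0}\epsilon_k(t)\cos kx .
\tag{6}
$$

The value $C_t(0)$ is proportional to the momentum density and is conserved. For $L\to\infty$, the correlator without normal ordering is $S_t(x)=C_t(x)-x^{-2}$.

*Exact dynamics from an arbitrary state.* Under Eq. (4), $c_p^\dagger c_{p+k}$ acquires the phase $e^{-ivkt}e^{-i(p+k/2)s}$, with $s=kt/m^*$. Separating the two fermions by a distance $s$ produces the same $p$-dependent phase:

$$
\int_0^Ldx\,e^{-ikx}c^\dagger(x+\tfrac s2)\,c(x-\tfrac s2)=\sum_pe^{-i(p+k/2)s}c_p^\dagger c_{p+k}.
$$

This is the free streaming of the Wigner function, which underlies the mean-density results [11–13]. Combined with Eq. (5), it solves the Heisenberg equation of the phonons in terms of the phonons at $t=0$:

$$
A_k(t)=\frac{i\,e^{-ivkt}}{2\pi\sqrt n\,\ell(s)}\int_0^Ldx\,e^{-ikx}\,V_s(x),\qquad s=\frac{kt}{m^*}.
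\tag{7}
$$

Values of $s$ with $\ell(s)=0$ are understood by continuity.

To multiply such operators, write $V_s(x)=e^{-iB^\dagger}e^{-iB}$ with $B=\sum_{q>0}2n_q^{-1/2}\sin(qs/2)e^{iqx}A_q$ and $n_q=qL/2\pi$. Moving $e^{-iB_i}$ past $e^{-iB_j^\dagger}$ gives a factor $e^{-[B_i,B_j^\dagger]}$. We sum the commutator using $\sum_nz^n/n=-\log(1-z)$ and obtain

$$
\prod_jV_{s_j}(x_j)=\prod_{i<j}\frac{\ell(x_{ij}+s^-_{ij})\,\ell(x_{ij}-s^-_{ij})}{\ell(x_{ij}+s^+_{ij}+i0)\,\ell(x_{ij}-s^+_{ij}+i0)}\;:\prod_jV_{s_j}(x_j): ,
\tag{8}
$$

with $x_{ij}=x_i-x_j$ and $s^\pm_{ij}=(s_i\pm s_j)/2$. Since $V_s^\dagger=V_{-s}$, Eqs. (7) and (8) express every multi-time phonon correlator through the characteristic functional of the initial state.

For the population we take $s_1=-s$ and $s_2=s$, and use $\ell(x+s)\ell(x-s)=\ell(x)^2-\ell(s)^2$. This gives

$$
\epsilon_k(t)=\int_{-L/2}^{L/2}\frac{dx}{2\pi}\,e^{ikx}\Big[\frac1{\ell(s)^2}-\frac1{\ell(x+i0)^2}\Big]\Lambda(x,s).
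\tag{9}
$$

The bracket contains only harmonics $e^{iqx}$ with $q\ge0$. For $k>0$ we may therefore replace $\Lambda$ by $\Lambda-1$. Next, $\Lambda(0,s)=1$, and $\partial_x\Lambda(0,s)=0$ because it is the spatial average of $i\langle u(y+s)-u(y)\rangle_0$. The double pole is thus cancelled, and Eq. (3) follows.

As a check, take $L=2\pi$ and a single phonon in the mode $k=2$. Then $1-\Lambda=8\sin^2x\,\sin^2s$. Equation (3) gives the populations $\cos^2(t/m^*)$ for $k=2$ and $2\sin^2(t/m^*)$ for $k=1$. This is the expected Rabi oscillation between the two states of total momentum 2.

On a finite ring, $\epsilon_k(t)$ revives exactly with period $m^*L/k$. Its long-time average is therefore an average over $s$, which we denote by a bar. From Eq. (2), $\Lambda(x,s)=\Lambda(s,x)=\Lambda(-x,s)^*$. Hence $\Phi$ is antisymmetric, and $\bar\Phi(x)$ is real, even and of zero mean. Comparing Eqs. (3) and (6) gives $\bar C=\bar\Phi$, that is,

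$$
\bar C(x)=\frac{1-\bar\Lambda(x)}{\ell(x)^2}-\int_0^L\frac{ds}{L}\,\frac{1-\Lambda(x,s)}{\ell(s)^2}.
\tag{10}
$$

This is the exact diagonal-ensemble result for any initial state. It is the same for any strictly convex dispersion, since time averaging then keeps only the terms of $A_k^\dagger A_k$ that are diagonal in $p$.

*Gaussian initial states.* For a translation-invariant Gaussian state, Wick's theorem gives $\Lambda=e^{-\Gamma}$, where

$$
\begin{aligned}
\Gamma(x,s)&=2W(x)+2W(s)-W(x+s)-W(x-s)\\
&=\frac{8\pi}{L}\sum_{q>0}\frac{\epsilon_q(0)}{q^2}(1-\cos qx)(1-\cos qs)\;\ge0 .
\end{aligned}
\tag{11}
$$

Here $W$ is defined by $W''=C_0$ and $W(0)=W'(0)=0$.

We call the spectrum *regular* if $\epsilon_k(0)=\epsilon_0(k)$, where $\epsilon_0\geq0$ is smooth on $[0,\infty)$ and decays, with all its derivatives, faster than any power. At small $k$ we write $\epsilon_0(k)=\theta_0+\nu k+O(k^2)$. For regular spectra the limit $L\to\infty$ exists at fixed $k$ and $t$ (Appendix A):

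$$
\epsilon_k(t)=\int_{-\infty}^{\infty}\frac{dx}{2\pi}\,e^{ikx}\Big(\frac1{x^2}-\frac1{s^2}\Big)\big(1-e^{-\Gamma(x,s)}\big),\qquad s=\frac{kt}{m^*}.
\tag{12}
$$

A constant in the integrand does not contribute at $k>0$. If one drops $1/x^2$ and expands $\Gamma\simeq s^2[C_0(0)-C_0(x)]$, one recovers the classical spectrum of a random Riemann wave before breaking [17].

A thermal state at temperature $v\theta$ has $\epsilon_0(k)=b(k)\equiv k/(e^{k/\theta}-1)$ and $e^{-W}=\pi\theta x/\sinh\pi\theta x$. The identity $\sinh(\alpha+\beta)\sinh(\alpha-\beta)=\sinh^2\alpha-\sinh^2\beta$ then gives

$$
\Phi(x,s)=C_{\rm th}(x)-C_{\rm th}(s),\qquad C_{\rm th}(x)=\frac1{x^2}-\sigma(x),\qquad \sigma(x)=\frac{(\pi\theta)^2}{\sinh^2\pi\theta x}.
\tag{13}
$$

So thermal populations are constant in time, as they must be.

*Long-time dynamics and relaxation.* Define

$$
C_\infty(x)=\frac{1-e^{-2W(x)}}{x^2},\qquad \epsilon_\infty(k)=\int\frac{dx}{2\pi}\,e^{ikx}C_\infty(x).
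\tag{14}
$$

This is the translation-invariant result of Ref. [6], whose function $g$ equals $-W-\log(2\pi x/iL)$. In Appendix B we prove that, for every regular spectrum and every $k>0$,

$$
\epsilon_k(t)=\epsilon_\infty(k)+(1+2\nu)\Big(\frac{m^*}{kt}\Big)^2\,\epsilon_\infty''(k)+o(t^{-2}).
\tag{15}
$$

Moreover, $C_t\to C_\infty$ uniformly in $x$. Thus Eq. (14) follows from the unitary dynamics alone, mode by mode, with no averaging over $k$ or $t$.

Except for the ground state, $\epsilon_\infty''(k)>0$ for all $k>0$. The exponent in Eq. (15) is therefore sharp for every mode whenever $\nu\neq-1/2$. This covers all excited regular states with $\theta_0=0$, for which $\nu\ge0$. Their populations approach the limit from above.

The amplitude vanishes on a *thermal background*. By this we mean that $\epsilon_0(k)+k/2$ extends to a smooth even function, as it does for a thermal spectrum that is modified away from $k=0$. In this case each population converges faster than any power of $t$. The local correlator is slower, because long wavelengths lag behind:

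$$
C_t(y)-C_\infty(y)=-\frac{m^{*3}y^2}{4\pi t^3}\iint dx\,ds\;s^2D(x,s)+O(t^{-5}).
\tag{16}
$$

Here $D(x,s)=\Phi(x,s)-C_\infty(x)+C_\infty(s)$. A term of order $1/t$ would be expected from phase-space counting, but it cancels by the antisymmetry of $\Phi$.

The kinetic equations of Refs. [9,10] are built on the resonant cubic vertex. Equations (14)–(16) show that the exact dynamics of this vertex has neither their thermal end point nor their $t^{-2/3}$ tail. Such behavior would have to come from terms beyond Eq. (4).

*Consequence: distance to equilibrium.* In the example of Ref. [6], the relaxed right movers were nearly thermal. For regular Gaussian states this is a general property, with a sharp bound. We compare spectra of equal energy in the Fourier metric of kinetic theory [18],

$$
\|C-\tilde C\|=\sup_x\frac{|C(x)-\tilde C(x)|}{x^2}.
$$

Integrating twice gives $|W-\tilde W|\le\|C_0-\tilde C_0\|\,x^4/12$. Since $W,\tilde W\ge0$, we also have $|e^{-2W}-e^{-2\tilde W}|\le2|W-\tilde W|$. By Eq. (14), the map $C_0\mapsto C_\infty$ is therefore a contraction with constant $1/6$.

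The thermal state with $\pi^2\theta^2/3=C_0(0)$ is a fixed point of this map, so

$$
\|C_\infty-C_{\rm th}\|\le\tfrac16\|C_0-C_{\rm th}\|,\qquad
\|C_\infty-C_0\|\ge\tfrac56\|C_0-C_{\rm th}\| .
\tag{17}
$$

The second bound follows from the first by the triangle inequality. It shows that every non-thermal regular spectrum evolves.

The constant $1/6$ is optimal. Take $\epsilon_0=b+\eta''$, where $\eta\ge0$ is a small smooth bump supported in $k>0$. Then $(C_0-C_{\rm th})/x^2=-2\int\eta(k)\cos kx\,dk$, whose modulus is largest at $x=0$. Expanding Eq. (14) at $x\to0$ gives equality in the first bound.

Equation (17) also quantifies the non-Gaussianity of the relaxed state, a question raised in Ref. [6]. (Non-Gaussian bosonic statistics is a known feature of nonequilibrium fermions [19].) For this remark only, we use the fermionic Gaussian ensemble of Ref. [6], in which

$$
\langle c^\dagger(x)c(0)\rangle=\langle c(x)c^\dagger(0)\rangle=G(x)=\frac{i\,e^{-W(x)}}{2\pi x}.
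$$

Expanding Eq. (5) in $s$ gives $:u^2:\,=2\pi i:(\partial c^\dagger c-c^\dagger\partial c):$. The fermionic Wick theorem then yields, for $x\neq0$,

$$
\langle:u^2(x):\,:u^2(0):\rangle^{\rm conn}_\infty=-8\pi^2G^2(\log G)''=2\,S_\infty(x)\,S_0(x).
\tag{18}
$$

A Gaussian phononic state would give $2S_\infty^2$. The fourth cumulant is therefore $\kappa_4=2S_\infty(C_0-C_\infty)$, and Eq. (17) gives $\sup_x|\kappa_4/(2x^2S_\infty)|\ge\frac56\|C_0-C_{\rm th}\|$.

*Example: a parametrically amplified mode.* Parametric driving [3] creates a two-mode squeezed state. Its right-moving part is a translation-invariant Gaussian state, with $\mathcal N$ phonons on average in one mode $k_0=2\pi n_0/L$. We add this mode to a regular background, labelled ${\rm b}$, and let $L\to\infty$ at fixed $k_0$ and $\mathcal N/n_0$. Then $W=W_{\rm b}+W_1$ and

$$
W_1(x)=\frac{2\mathcal N}{n_0}(1-\cos k_0x),\qquad \Gamma=\Gamma_{\rm b}+2W_1(x)(1-\cos k_0s).
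$$

By Eq. (11) and Parseval's identity, $\Gamma_{\rm b}(x,s)-2W_{\rm b}(x)$ has a mean square over $s$ of order $1/L$. We may thus replace $\Gamma_{\rm b}$ by $2W_{\rm b}(x)$ in $\bar\Lambda$. The last term of Eq. (10) is $O(1/L)$, because $0\le1-\Lambda\le\min\{1,\,2C_0(0)s^2\}$. Averaging $e^{2W_1\cos k_0s}$ over $s$ then gives

$$
\bar S(x)=-\frac{e^{-2W(x)}}{x^2}\;I_0\big(2W_1(x)\big),
\tag{19}
$$

where $I_0$ is the modified Bessel function.

The formula of Ref. [6] lacks the factor $I_0$, which is unbounded as $\mathcal N/n_0$ grows. That formula requires a sharp rapidity distribution, and Gaussianity does not guarantee one. Here the energy density fluctuates from shot to shot by an amount of order one. Equation (10) accounts for these fluctuations.

*Example: a sound wave on a thermal background.* Now displace a thermal state by $\langle\varphi(x)\rangle_0=a\cos k_0x$. Averaging over $y$ in Eq. (2) multiplies the thermal $\Lambda$ by

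$$
J_0\Big(4a\sin\frac{k_0x}2\sin\frac{k_0s}2\Big)=\sum_{j\in\mathbb Z}J_j^2\Big(2a\sin\frac{k_0s}2\Big)e^{-ijk_0x},
$$

where we used Graf's addition theorem for the Bessel functions $J_j$. Each term shifts $k$ by $jk_0$ in Eq. (9). Using Eq. (13) and Appendix A, we find for $L\to\infty$

$$
\epsilon_k(t)=\sum_{j\in\mathbb Z}J_j^2\Big(2a\sin\frac{k_0kt}{2m^*}\Big)\Big[b(k-jk_0)+\sigma\Big(\frac{kt}{m^*}\Big)\delta(k-jk_0)\Big].
\tag{20}
$$

Here $b$ is evaluated for both signs of its argument. At zero temperature, $b(q)=\max(-q,0)$ and $\sigma(s)=s^{-2}$.

The delta peaks are the coherent harmonics. Bessel amplitudes of this type are known from Bragg pulses in the hard-core gas [13]. Their envelope decays as $t^{-2}$ at zero temperature, and as $e^{-2\pi\theta kt/m^*}$ otherwise.

The first term describes the decay products, and it does not relax mode by mode. Each population between the harmonics returns to its initial value with period $2\pi m^*/(k_0k)$, even in an infinite system. Averaging over a window of $k$ much wider than $m^*/(k_0t)$ replaces $J_j^2$ by its mean over one period. Neumann's integral for $J_0^2$ then gives $\bar S(x)=-\sigma(x)J_0^2\big(2a\sin\frac{k_0x}2\big)$. This is the prediction of Ref. [6], which thus holds here only after coarse graining.

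*Experimental perspectives.* A smooth ramp of the Luttinger parameter from $K_i$ to $K_f$ distinguishes the two relaxation laws. Starting from the ground state, it gives $1+2\nu=\frac12(K_i/K_f+K_f/K_i)$, which fixes the amplitude in Eq. (15). Starting at nonzero temperature, it gives a thermal background, and Eq. (16) applies. These laws need $kt/m^*\ll L$ and times within the range of Eq. (4), which favors strongly interacting gases.

After a density modulation is imprinted, Eq. (20) predicts oscillating density noise at wave vectors that were not driven. Their period measures $m^*$. Comparing this protocol with parametric driving would test Eq. (19).

*Prospects.* Two extensions remain open. The first is the crossover at $\bar k\sim k^*$, where the Bethe fermions interact and Eq. (7) no longer holds. It is needed for weakly interacting gases at present temperatures. The second is the effect of weak integrability breaking, for which Eq. (3) provides an exact starting point.

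## Appendix A: Thermodynamic limit

Let $P_s(q)=\int_{-L/2}^{L/2}\frac{dx}{2\pi}e^{iqx}\Lambda(x,s)$. Since $-\ell(x+i0)^{-2}=\frac{2\pi}L\sum_{q>0}q\,e^{iqx}$, the right-hand side of Eq. (9) equals

$$
F_s(k)=\frac{P_s(k)}{\ell(s)^2}+\frac{2\pi}L\sum_{q>k}(q-k)P_s(q).
\tag{A1}
$$

For a regular spectrum, set $w_s(q)=2\epsilon_0(|q|)(1-\cos qs)/q^2$. This function is continuous and rapidly decreasing, and $\Gamma=\frac{2\pi}L\sum_qw_s(q)(1-\cos qx)$. Expanding $e^{-\Gamma}$ gives

$$
P_s(q)=e^{-\frac{2\pi}L\sum_{q'}w_s(q')}\Big[\frac L{2\pi}\delta_{q,0}+\sum_{j\ge1}\frac{w_s^{*j}(q)}{j!}\Big],
\tag{A2}
$$

where the convolutions are Riemann sums of step $2\pi/L$.

We have $(1+|q|)^3w_s^{*j}(q)\le M^j$, uniformly in $L\ge1$ and locally uniformly in $s$. Here and below, $M$ denotes a constant. By dominated convergence, all sums in Eqs. (A1) and (A2) tend to integrals, and the prefactor in Eq. (A2) tends to $e^{-2W(s)}$. The limit of Eq. (A1) coincides with Eq. (12), because

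$$
\int\frac{dx}{2\pi}\,e^{ikx}\,\frac{1-\cos qx}{x^2}=\tfrac12\max(|q|-|k|,0).
$$

Equation (20) also needs $F_s$ at nonpositive arguments. Since $P_s$ is even and has unit total weight, $F_s(-k)=F_s(k)+k$, which matches $b(-k)=b(k)+k$. At $k=0$, Eq. (A2) gives $F_s(0)\simeq\frac L{2\pi}e^{-2W(s)}/s^2$. For a thermal state this is the term $\sigma(s)\delta(k)$.

## Appendix B: Long-time asymptotics

### Preliminary bounds

Integrating $C_0(x)=2\int_0^\infty\epsilon_0(q)\cos qx\,dq$ by parts gives

$$
x^2C_0(x)\to-2\nu\quad(|x|\to\infty),\qquad |C_0^{(j)}(x)|\le\frac{M}{(1+|x|)^{2+j}}\quad(j=0,1,2).
$$

Since $\int_0^\infty C_0=\pi\theta_0$, we also have

$$
W'(x)=\pi\theta_0\,{\rm sgn}\,x+O\big((1+|x|)^{-1}\big).
\tag{B1}
$$

Suppose $\theta_0>0$, and choose $q_0$ such that $\epsilon_0\ge\theta_0/2$ on $[0,q_0]$. The identity

$$
\int_0^\infty\frac{(1-\cos qx)(1-\cos qs)}{q^2}\,dq=\frac\pi2\min(|x|,|s|)
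$$

and Eq. (11) then imply

$$
\Gamma(x,s)\ge\pi\theta_0\min(|x|,|s|)-8\theta_0/q_0 .
\tag{B2}
$$

Let $h=e^{-2W}$. For $j=0,1,2$ we have $|h^{(j)}(x)|\le M(1+|x|)^{-j}$. This follows from Eq. (B1) if $\theta_0=0$, and from the exponential decay of $h$ if $\theta_0>0$.

### Proof of Eq. (15)

Define the smooth even function

$$
R_s(x)=1+s^2[\Phi(x,s)-C_\infty(x)]=\Big(1-\frac{s^2}{x^2}\Big)e^{-\Gamma}+\frac{s^2}{x^2}\,h(x).
$$

For $k>0$,

$$
k^2s^2[F_s(k)-\epsilon_\infty(k)]=-\int\frac{dx}{2\pi}e^{ikx}R_s''(x),\qquad
k^2\epsilon_\infty''(k)=-\int\frac{dx}{2\pi}e^{ikx}h''(x).
$$

It therefore suffices to show that $R_s''\to(1+2\nu)h''$ in $L^1(\mathbb R)$ as $s\to\infty$.

**Region $|x|\le s/2$.** The function $W(y)+\log y$ has second derivative $S_0(y)=C_0(y)-y^{-2}$. Its second difference at $y=s$, with step $x$, gives

$$
\Big(1-\frac{x^2}{s^2}\Big)e^{-\Gamma}=h(x)\,e^{x^2\mu_s(x)},\qquad
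\mu_s(x)=\int_{-1}^1(1-|\alpha|)\,S_0(s+\alpha x)\,d\alpha .
$$

Hence

$$
R_s=h\,Y_s,\qquad Y_s(x)=-s^2\mu_s(x)\int_0^1e^{\beta x^2\mu_s(x)}\,d\beta .
\tag{B3}
$$

In this region $|\partial_x^j\mu_s|\le Ms^{-2-j}$, so $|Y_s^{(j)}|\le Ms^{-j}$ for $j\le2$. At fixed $x$, $Y_s(x)\to1+2\nu$.

Now $R_s''=h''Y_s+2h'Y_s'+hY_s''$. The first term converges to $(1+2\nu)h''$ in $L^1$ by dominated convergence. The other two have $L^1$ norm $O(\log s/s)$.

**Region $x\ge s/2$.** The second derivative of $s^2h/x^2$ is bounded by $Ms^2/x^4$, whose integral is $O(1/s)$. For the remaining term we use

$$
|\partial_x^je^{-\Gamma}|\le M(1+|x-s|)^{-j},\qquad j=0,1,2 .
$$

If $\theta_0=0$, this follows from Eqs. (11) and (B1). If $\theta_0>0$ and $x\ge s$, the sign functions cancel in $\partial_x\Gamma$ and the same argument applies. If $\theta_0>0$ and $s/2\le x<s$, it follows from Eq. (B2).

The prefactor $1-s^2/x^2$ is bounded in modulus by $3|x-s|/x$. Its first and second derivatives are bounded by $2s^2/x^3$ and $6s^2/x^4$. The integral of $|R_s''|$ over this region is therefore at most

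$$
M\int_{s/2}^\infty\Big[\frac{s^2}{x^4}+\frac{s^2}{x^3(1+|x-s|)}+\frac{|x-s|}{x(1+|x-s|)^2}\Big]dx=O\Big(\frac{\log s}{s}\Big).
$$

The region $x\le-s/2$ follows by evenness. This proves Eq. (15).

The populations are nonnegative and their sum is conserved. The limit carries the same total weight, since $C_\infty(0)=C_0(0)$. By Scheffé's lemma, pointwise convergence then implies convergence in $L^1(dk)$, and hence uniform convergence of $C_t$.

### Positivity of the amplitude

We have $2W(x)=\int_{-\infty}^\infty2\epsilon_0(|q|)\,q^{-2}(1-\cos qx)\,dq$. So $h$ is the characteristic function of an infinitely divisible law, and $\epsilon_\infty''$ is the density of this law at $k>0$.

If $\epsilon_0\not\equiv0$, we can split off from the Lévy density a nonzero, even, continuous part $w\ge0$ of compact support. The function $e^{-\int w}\sum_{j\ge1}w^{*j}/j!$ is bounded, continuous and positive everywhere. The density $\epsilon_\infty''$ is bounded below by its convolution with a probability measure, so it is strictly positive.

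### Thermal background and Eq. (16)

On a thermal background, $\nu=-1/2$ and all higher odd derivatives of $\epsilon_0$ vanish at $k=0$. Positivity of $\epsilon_0$ then forces $\theta_0>0$. Repeated integration by parts shows that $S_0$ and all its derivatives decay faster than any power.

We claim that $D(x,s)=[R_s(x)-h(s)]/s^2$ is a Schwartz function on $\mathbb R^2$. It is even in each variable and antisymmetric, so it suffices to consider $|x|\le s$ with $s$ large. For $|x|\le s/2$ the claim follows from Eq. (B3). For $s/2\le|x|\le s$, both $h$ and $e^{-\Gamma}$ are exponentially small together with their derivatives, by Eqs. (B1) and (B2).

It follows that

$$
\epsilon_k(t)-\epsilon_\infty(k)=\int\frac{dx}{2\pi}\,e^{ikx}D(x,kt/m^*)
$$

decays faster than any power of $t$. Transforming back to real space, with $k=m^*s/t$, gives

$$
C_t(y)-C_\infty(y)=\frac{m^*}{2\pi t}\iint dx\,ds\,\cos\frac{m^*xs}{t}\,\cos\frac{m^*ys}{t}\,D(x,s).
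$$

At $y=0$ this vanishes by antisymmetry, in agreement with momentum conservation. Subtracting that value and expanding both cosines gives Eq. (16).
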